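\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand\rr{\mathbb{R}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cS{\mathcal{S}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}

\allowdisplaybreaks

\begin{document}

\title{The area--angular momentum--charge inequality for black holes with negative cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the cosmological constant is negative, a black hole can carry more angular momentum than the bound $8\pi|J|\le A$ allows. We prove the sharp inequality between area, angular momentum, and charge that takes the place of this bound for stable axisymmetric marginally outer trapped spheres. This settles a conjecture of J.~Hennig. Equality holds exactly for the extreme Kerr--Newman--anti-de Sitter horizons. The proof rests on a sum-of-squares identity that is valid for every value of the cosmological constant.
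\end{abstract}

\section{Introduction}

The area--angular momentum--charge inequality says that, in the absence of a cosmological constant, a stable axisymmetric black hole horizon with area $A$, angular momentum $J$, and charge $Q$ satisfies
\begin{equation}\label{flat.inequality}
(8\pi J)^2+(4\pi Q^2)^2\le A^2 .
\end{equation}

For stationary black holes this is due to J.~Hennig, M.~Ansorg, and C.~Cederbaum \cite{HAC,HCA}. Stationarity was removed in the uncharged case by S.~Dain and M.~Reiris \cite{DR} and by J.~L.~Jaramillo, Reiris, and Dain \cite{JRD}, and in the charged case by M.~E.~Gabach Cl\'ement, Jaramillo, and Reiris \cite{GJR}. For a cosmological constant $\Lambda>0$, the sharp inequality was proved by Gabach Cl\'ement, Reiris, and W.~Simon \cite{GRS} when $Q=0$, and by E.~Bryden and M.~Khuri \cite{BK} in general.

This paper treats the remaining case $\Lambda<0$, in which \eqref{flat.inequality} is false \cite{BF}. We use the setting of \cite{BK}.

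\begin{defin}
An \emph{initial data set} $(M,g,k,E,B)$ with cosmological constant $\Lambda$ consists of a smooth oriented Riemannian $3$-manifold $(M,g)$, a symmetric two-tensor $k$, and two vector fields $E$ and $B$. The energy and momentum densities of the matter other than the Maxwell field are given by
\begin{align*}
8\pi\mu&=\tfrac12\left(R+(\tr k)^2-|k|^2\right)-\Lambda-|E|^2-|B|^2,\\
8\pi p&=\Div\left(k-(\tr k)g\right)+2E\times B,
\end{align*}
where $R$ is the scalar curvature. The \emph{dominant energy condition} is $\mu\ge|p|$.

Let $\Sigma\subset M$ be a closed connected surface with unit normal $n$, and let $\Pi$ be the restriction of $\nabla n+k$ to $T\Sigma$. The surface is \emph{marginally outer trapped} if $\tr\Pi=0$. In that case the variation of $\tr\Pi$ in the direction $un$ is
\begin{equation}\label{operator}
Lu=-\Delta u+2\langle X,du\rangle+\left(W+\Div X-|X|^2\right)u.
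\end{equation}
Here $X$ is the one-form $k(n,\cdot)$ on $\Sigma$, and
\begin{equation}\label{potential}
\begin{aligned}
W&=K-\Lambda-E_n^2-B_n^2-\cR,\\
\cR&=\tfrac12|\Pi|^2+|E^T+n\times B|^2+8\pi(\mu+p(n)),
\end{aligned}
\end{equation}
where $K$ is the Gauss curvature, $E_n$ and $B_n$ are normal components, and $E^T$ is the tangential part of $E$. The operator $L$ has exactly one eigenvalue $\lambda$ with a positive eigenfunction, its \emph{principal eigenvalue}, and $\Sigma$ is \emph{stable} if $\lambda\ge0$. (See \cite{AMS} for these facts.) The dominant energy condition gives $\cR\ge0$.
\end{defin}

\begin{defin}
A sphere $\Sigma\subset M$ is \emph{axisymmetric} if it carries an effective circle action that preserves its \emph{horizon data}, namely the induced metric $\gamma$ and the functions
\[ \omega=k(n,\eta),\qquad E_n,\qquad B_n. \]
Here $\eta$ is the generator of the action, with period $2\pi$. Let $\varepsilon$ be the area form of $\Sigma$, oriented by $n$. Define $\chi$ and $\psi$ by
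\[ d\chi=E_n\,\iota_\eta\varepsilon,\qquad d\psi=B_n\,\iota_\eta\varepsilon, \]
together with the requirement that each takes opposite values at the two fixed points. The \emph{complex charge}, the \emph{charge}, and the \emph{angular momentum} of $\Sigma$ are
\[ \cQ=\frac1{4\pi}\int_\Sigma(E_n+iB_n),\qquad Q=|\cQ|,\qquad
J=\frac1{8\pi}\int_\Sigma(\omega+\psi E_n-\chi B_n). \]
\end{defin}

Thus $J$ is the Komar integral plus the usual electromagnetic term. A \emph{duality rotation}, which multiplies $E+iB$ by a constant of modulus one, changes neither $Q$ nor $J$. The models for our inequality come from the following solutions of the Einstein--Maxwell equations (see \cite{CCK}), which we write in ingoing coordinates.

\begin{defin}
Let $m,a\in\rr$ and $q\ge0$, and suppose that $\Xi=1+\frac{\Lambda}{3}a^2$ is positive. Set
\begin{gather*}
\Delta_r=(r^2+a^2)\left(1-\tfrac{\Lambda}{3}r^2\right)-2mr+q^2,\\
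\Delta_\theta=1+\tfrac{\Lambda}{3}a^2\cos^2\theta,\qquad \rho^2=r^2+a^2\cos^2\theta,\\
\sigma_1=dv-\frac{a\sin^2\theta}{\Xi}\,d\varphi,\qquad
\sigma_2=a\,dv-\frac{r^2+a^2}{\Xi}\,d\varphi.
\end{gather*}
The \emph{Kerr--Newman solution with cosmological constant $\Lambda$} has metric and field
\[
-\frac{\Delta_r}{\rho^2}\sigma_1^2+2\sigma_1\,dr+\frac{\rho^2}{\Delta_\theta}d\theta^2
+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\sigma_2^2,
\qquad F=-d\left(\frac{qr}{\rho^2}\sigma_1\right).
\]
If $r_0>0$ is a multiple zero of $\Delta_r$, we call the sphere $\{v=0,\ r=r_0\}$ an \emph{extreme Kerr--Newman horizon}. We use the same name after a duality rotation.
\end{defin}

\begin{remark}\leavevmode
\begin{itemize}
\item For $\Lambda<0$ this is the Kerr--Newman--anti-de Sitter solution. If $\Delta_r$ has positive zeros, the largest one is the event horizon.
\item The solution has mass $m/\Xi^2$, angular momentum $j=ma/\Xi^2$, and charge $q/\Xi$. The horizon at a positive zero $r_0$ of $\Delta_r$ has area $4\pi(r_0^2+a^2)/\Xi$.
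\item On a spacelike slice with future unit normal $e_0$ we take $k=\nabla e_0$ and $E=F(\cdot,e_0)$, and we let $B$ be the vector dual to the restriction of $F$. With these conventions an extreme horizon has $J=-j$.
\end{itemize}
\end{remark}

Our main result is the following. It is new for $\Lambda<0$, but the proof does not depend on the sign of $\Lambda$.

\begin{thm}[Area--angular momentum--charge inequality]\label{main.thm}
Let $\Sigma$ be a stable axisymmetric marginally outer trapped sphere of area $A$ in an initial data set with cosmological constant $\Lambda\in\rr$. Suppose that the dominant energy condition holds on $\Sigma$. Then
\begin{equation}\label{main.inequality}
(8\pi J)^2+(4\pi Q^2)^2\le A^2\left[\left(1-\frac{\Lambda A}{4\pi}\right)\left(1-\frac{\Lambda A}{12\pi}\right)-\frac{2\Lambda Q^2}{3}\right].
\end{equation}
Equality holds precisely when the horizon data of $\Sigma$ are those of an extreme Kerr--Newman horizon with cosmological constant $\Lambda$. In that case $\lambda=0$ and $\cR=0$.
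\end{thm}

For $\Lambda<0$, inequality \eqref{main.inequality} was conjectured by Hennig \cite[(24)]{Hennig}. He verified it for the Kerr--Newman--anti-de Sitter family, and he deduced from a theorem of H.~Kunduri and J.~Lucietti \cite{KL} that it is an equality for stationary axisymmetric black holes with a degenerate horizon. The case $\Lambda<0$ is also raised in \cite{GJR,GRS}, and the survey \cite{DG} lists the existence of an area--angular momentum inequality for $\Lambda<0$ as an open problem. The weaker inequality obtained by deleting the term $(8\pi J)^2$ is due to Simon \cite{Simon}.

Throughout the paper we write
\begin{equation}\label{abbreviations}
b=\frac{A}{4\pi},\qquad \alpha=1-\Lambda b-\frac{Q^2}{b},\qquad \beta=1-\frac{\Lambda b}{3}+\frac{Q^2}{b}.
\end{equation}
In this notation \eqref{main.inequality} reads
\begin{equation}\label{factored}
4J^2\le b^2\alpha\beta .
\end{equation}

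\begin{cor}\label{area.cor}
In the situation of Theorem \ref{main.thm}, let $\Lambda<0$ and $(J,Q)\ne(0,0)$. Then $A$ is at least the horizon area of the extreme Kerr--Newman--anti-de Sitter black hole with angular momentum $|J|$ and charge $Q$.
\end{cor}

\begin{proof}
Fix $Q$. Both $b\alpha$ and $b\beta$ are strictly increasing unbounded functions of $b>0$. The second is positive, and the first tends to $-Q^2$ as $b\to0$. Hence there is a unique $b_0>0$ at which $b^2\alpha\beta-4J^2$ vanishes, and this quantity has the sign of $b-b_0$. Theorem \ref{main.thm} gives $A\ge4\pi b_0$, and by Lemma \ref{parameters} below $4\pi b_0$ is the area of the extreme horizon.
\end{proof}

For $\Lambda<0$ a stable surface with a circle action may also be a torus, but then the area does not bound the angular momentum. To see this, take $E=B=0$, constants $\ell>0$ and $0<s<\sqrt{-\Lambda}$, two $2\pi$-periodic coordinates $\varphi$ and $y$, and
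\[ g=dt^2+h(t)^2\left(\ell^2d\varphi^2+\ell^{-2}dy^2\right),\qquad
k=s\ell h^{-2}(dt\otimes d\varphi+d\varphi\otimes dt). \]
Then $p=0$, and $\mu=0$ if $2h''/h+(h'/h)^2=-\Lambda-s^2h^{-6}$. Solve this equation with $h(0)=1$ and $h'(0)=0$. The torus $\{t=0\}$ is marginally outer trapped with $\lambda=-\Lambda-s^2>0$. Its area is $4\pi^2$, while $J=\pi s\ell/2$ is arbitrarily large.

As in \cite{Simon}, the principal eigenvalue can be absorbed into the cosmological constant. The case $\Lambda<0$ therefore also gives information about unstable surfaces when $\Lambda\ge0$.

\begin{thm}[Bound for the principal eigenvalue]\label{eigenvalue.thm}
Let $\Sigma$ satisfy all hypotheses of Theorem \ref{main.thm} except possibly stability. Then
\begin{equation}\label{eigenvalue.inequality}
\lambda+\Lambda\le\frac{2b+Q^2-\sqrt{(b+2Q^2)^2+12J^2}}{b^2}.
\end{equation}
For every choice of $\Lambda$, $A$, $J$, and $Q$ there is an example with equality.
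\end{thm}

Like the earlier authors, we insert a test function into the stability inequality. Write $|\eta|^2=e^\sigma\sin^2\theta$. The test functions of \cite{DR,JRD,GJR,GRS,BK} contain the factor $e^{-\sigma/2}$, and they lead to a harmonic map energy with a potential proportional to $\Lambda e^{-\sigma}$. For $\Lambda<0$ this potential is concave and unbounded below, which obstructs the minimization. Our test function agrees with theirs, up to a constant factor, on an extreme horizon. On other surfaces it is different: it depends only on the area coordinate $x$ of $\Sigma$, and equals $\sqrt{1+\tau^2x^2}$ for a constant $\tau$. The cosmological term is then determined by $A$ and $\tau$, so its sign does not matter. The curvature terms are linear in $|\eta|^2$, and the remaining terms form two perfect squares. The resulting identity is Proposition \ref{identity}.

\section{An application to the mass of a horizon}\label{application}

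One way to assign a mass to a horizon is to use the mass of the stationary black hole with the same area, angular momentum, and charge. For $\Lambda=0$, Dain \cite{Dain} pointed out that the area inequality is what makes this mass increase with the area. Theorem \ref{main.thm} gives the corresponding statement for $\Lambda<0$.

\begin{thm}[Reference black holes]\label{reference.thm}
Let $\Sigma$ be as in Theorem \ref{main.thm}, with $\Lambda<0$. There is exactly one Kerr--Newman--anti-de Sitter black hole with angular momentum $|J|$ and charge $Q$ whose event horizon has area $A$. Its mass $\mathfrak m(\Sigma)>0$ is given by
\begin{equation}\label{mass.formula}
\mathfrak m(\Sigma)^2=\frac{b\beta^2}{4}+J^2\left(\frac1b-\frac\Lambda3\right).
\end{equation}
If $\Sigma'$ is another such sphere with the same $\Lambda$, $|J|$, and $Q$ and with larger area, then $\mathfrak m(\Sigma')>\mathfrak m(\Sigma)$.
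\end{thm}

Equation \eqref{mass.formula} is the mass formula of M.~Caldarelli, G.~Cognola, and D.~Klemm \cite{CCK}. The content of the theorem is that $\Sigma$ is always matched by an event horizon, rather than by an inner horizon.

\subsection{Proof of Theorem \ref{reference.thm}}

We begin with some algebra that is valid for every $\Lambda$ and does not use Theorem \ref{main.thm}.

\begin{lem}\label{parameters}
Let $r_0>0$ be a zero of $\Delta_r$ in a Kerr--Newman solution. Put
\begin{equation}\label{invariants}
b=\frac{r_0^2+a^2}{\Xi},\qquad j=\frac{ma}{\Xi^2},\qquad Q=\frac q\Xi,
\end{equation}
and define $\alpha$ and $\beta$ by \eqref{abbreviations}. Then
\begin{equation}\label{relations}
2mr_0=\Xi^2b\beta\qquad\text{and}\qquad r_0\Delta_r'(r_0)=\Xi\left(\alpha r_0^2-\beta a^2\right).
\end{equation}
Conversely, every triple $(b,j,Q)$ with $b>0$, $\Lambda b<3$, and $Q\ge0$ arises from exactly one choice of $(m,a,q,r_0)$. For that choice, $\Delta_r'(r_0)$ is a positive multiple of $b^2\alpha\beta-4j^2$.
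\end{lem}

\begin{proof}
From \eqref{invariants},
\[ \Xi\alpha=\Xi-\Lambda(r_0^2+a^2)-\frac{q^2}{r_0^2+a^2},\qquad
\Xi\beta=1-\frac{\Lambda r_0^2}{3}+\frac{q^2}{r_0^2+a^2}. \]
Multiplying the second equation by $\Xi b=r_0^2+a^2$ and using $\Delta_r(r_0)=0$ gives the first relation. The second relation follows from
\[ \Xi\left(\alpha r_0^2-\beta a^2\right)=r_0^2-\tfrac{\Lambda}{3}a^2r_0^2-\Lambda r_0^4-a^2-q^2
=r_0\Delta_r'(r_0)-\Delta_r(r_0). \]

For the converse, note that $\beta>0$. By \eqref{relations}, the ratio $t=a/r_0$ must equal $2j/(b\beta)$. The equation $\Xi b=r_0^2+a^2$ is then equivalent to
\begin{equation}\label{radius}
\frac1{r_0^2}=\frac1b+t^2\left(\frac1b-\frac\Lambda3\right).
\end{equation}
This determines $r_0>0$ and $a$, and it gives $\Xi>0$. Next $q=\Xi Q$, and $m$ is determined by $\Delta_r(r_0)=0$. By \eqref{relations}, these parameters do satisfy $ma/\Xi^2=j$, and
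\[ \Delta_r'(r_0)=\frac{\Xi r_0}{b^2\beta}\left(b^2\alpha\beta-4j^2\right).\qedhere \]
\end{proof}

Now let $\Sigma$ be as in Theorem \ref{reference.thm}, and apply the lemma with $j=|J|$. Theorem \ref{main.thm} shows that $\Delta_r'(r_0)\ge0$. Since $\Lambda<0$, the polynomial $\Delta_r$ is strictly convex, so $r_0$ is its largest zero. This proves existence and uniqueness. By \eqref{relations} the mass is $b\beta/(2r_0)$, and \eqref{mass.formula} follows from \eqref{radius}.

For fixed $J$ and $Q$ we have $\frac{d}{db}(b\beta^2)=\alpha\beta$. The $b$-derivative of the right side of \eqref{mass.formula} is therefore $(b^2\alpha\beta-4J^2)/(4b^2)$. This is clearly positive if $J=Q=0$. Otherwise it is positive for $b>A/4\pi$ by the proof of Corollary \ref{area.cor}. This proves the last assertion.\qed

\section{Proof of Theorem \ref{main.thm}}\label{proof.section}

Let $\Sigma$ be an axisymmetric sphere. We use the area coordinate of \cite{AEPV}, that is, the function $x$ with $dx=\iota_\eta\varepsilon$ whose range is an interval centered at $0$. Set $\Theta=|\eta|^2=|dx|^2$. Away from the two poles there is an angle $\varphi$ such that $\eta=\partial_\varphi$ and
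\begin{equation}\label{coordinates}
\gamma=\frac{dx^2}{\Theta}+\Theta\,d\varphi^2,\qquad \varepsilon=d\varphi\wedge dx,\qquad K=-\tfrac12\Theta''.
\end{equation}
From now on primes denote derivatives in $x$. Since $A=4\pi b$, the range of $x$ is $[-b,b]$.

Near a pole, $\gamma=dt^2+h(t)^2d\varphi^2$ with $h$ smooth and odd and $h(t)=t+O(t^3)$. There $b-|x|=\int_0^th=\frac12t^2+O(t^4)$ is a smooth function of $t^2$. It follows that the smooth invariant functions on $\Sigma$ are exactly the smooth functions of $x\in[-b,b]$, and that
\begin{equation}\label{poles}
\Theta(\pm b)=0,\qquad \Theta'(\pm b)=\mp2,\qquad \omega(\pm b)=0.
\end{equation}
In particular $\omega/\Theta$ is smooth, and so is the one-form $\omega\,d\varphi=(\omega/\Theta)\eta^\flat$.

Let $Z=\chi+i\psi$. The definitions in the Introduction become
\begin{equation}\label{charges}
Z'=E_n+iB_n,\qquad Z(\pm b)=\pm\cQ,\qquad 4J=\int_{-b}^b\left(\omega-\im(\bar ZZ')\right)dx.
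\end{equation}
For a smooth real function $f$ on $[-b,b]$ define
\[ \cL f=-(\Theta f')'+\left(K-\Lambda-\frac{\omega^2}{\Theta}-|Z'|^2\right)f,
\qquad \cS(f)=\int_{-b}^bf\,\cL f\,dx. \]
The operator $\cL$ is symmetric because $\Theta(\pm b)=0$. Stability and the energy condition will be used only through the next lemma, a version of \cite[Lemma 3.1]{BK}. Its proof is recalled in Section \ref{stability.section}.

\begin{lem}[Stability inequality]\label{stability}
If the axisymmetric sphere $\Sigma$ is marginally outer trapped, then for every smooth $f$ on $[-b,b]$,
\[ 2\pi\,\cS(f)\ge\int_\Sigma(\lambda+\cR)f^2. \]
\end{lem}

\subsection{A sum-of-squares identity}

For $\tau\in\rr$ put
\[ w=1+i\tau x,\qquad \Gamma=|w|^2=1+\tau^2x^2,\qquad f_\tau=\sqrt\Gamma. \]
The first step of the proof below moves both derivatives in $K=-\frac12\Theta''$ onto the weight $\Gamma$. This integration by parts is familiar from toric K\"ahler geometry \cite{Donaldson}.

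\begin{prop}\label{identity}
For every axisymmetric sphere and every $\tau\in\rr$,
\begin{multline}\label{identity.equation}
2\left(\alpha-4J\tau+\beta b^2\tau^2\right)\\
=\cS(f_\tau)+\int_{-b}^b\frac{\Gamma}{\Theta}\left(\omega-\frac{\tau\Theta}{\Gamma}\right)^2dx
+\int_{-b}^b\left|(wZ)'-\frac{\cQ}{b}\right|^2dx.
\end{multline}
\end{prop}

\begin{proof}
All integrals are over $[-b,b]$. Call the last two integrals in \eqref{identity.equation} $I_1$ and $I_2$. Two integrations by parts, together with \eqref{poles}, give
\[ \int K\Gamma=-\tfrac12\Big[\Theta'\Gamma\Big]_{-b}^b-\tfrac12\int\Theta\Gamma''
=2(1+\tau^2b^2)-\tau^2\int\Theta. \]
We also have $(f_\tau')^2=\tau^2-\tau^2/\Gamma$ and $\int\Gamma=2b+\frac23\tau^2b^3$. Therefore
\begin{equation}\label{step.one}
\cS(f_\tau)=2(1-\Lambda b)+2\tau^2b^2\left(1-\frac{\Lambda b}{3}\right)
-\int\left(\frac{\tau^2\Theta}{\Gamma}+\frac{\Gamma\omega^2}{\Theta}+\Gamma|Z'|^2\right).
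\end{equation}
Completing the square and using the formula for $J$ in \eqref{charges}, we obtain
\begin{equation}\label{step.two}
\int\left(\frac{\tau^2\Theta}{\Gamma}+\frac{\Gamma\omega^2}{\Theta}\right)
=I_1+2\tau\int\omega=I_1+8J\tau+2\tau\int\im(\bar ZZ').
\end{equation}

It remains to treat the terms involving $Z$. Since $(wZ)'=wZ'+i\tau Z$,
\[ |(wZ)'|^2=\Gamma|Z'|^2+2\tau\im(\bar ZZ')+\tau^2\left(x|Z|^2\right)'. \]
The boundary values $Z(\pm b)=\pm\cQ$ give
\[ \int\left(x|Z|^2\right)'=2bQ^2,\qquad \int(wZ)'=(1+i\tau b)\cQ+(1-i\tau b)\cQ=2\cQ. \]
So $\cQ/b$ is the mean value of $(wZ)'$, and $\int|(wZ)'|^2=I_2+2Q^2/b$. Hence
\begin{equation}\label{step.three}
\int\left(\Gamma|Z'|^2+2\tau\im(\bar ZZ')\right)=I_2+\frac{2Q^2}{b}-2\tau^2bQ^2.
\end{equation}
Substituting \eqref{step.two} and \eqref{step.three} into \eqref{step.one} gives \eqref{identity.equation}.
\end{proof}

\subsection{The extreme horizons}

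We next find the horizon data for which the right side of \eqref{identity.equation} vanishes term by term. Set $c=(1+\tau^2b^2)/b$. Because $Z(b)=\cQ$, the two squares vanish exactly when
\begin{equation}\label{model.fields}
\omega=\frac{\tau\Theta}{\Gamma}\qquad\text{and}\qquad Z=\frac{\cQ\,(x+i\tau b^2)}{b\,w}.
\end{equation}
This function $Z$ takes the values $\pm\cQ$ at $\pm b$, and $Z'=c\,\cQ/w^2$. The corresponding metric will be given by
\begin{equation}\label{model.metric}
\Theta=\frac{b^2-x^2}{\Gamma}\left(c-\frac{\Lambda\tau^2}{3}(b^2-x^2)\right).
\end{equation}

\begin{lem}\label{ode}
Suppose that an axisymmetric sphere satisfies \eqref{model.fields} and $\alpha=\beta b^2\tau^2$. Then $\cL f_\tau=0$ if and only if \eqref{model.metric} holds.
\end{lem}

\begin{proof}
We have $f_\tau'/f_\tau=\tau^2x/\Gamma$ and $f_\tau''/f_\tau=\tau^2/\Gamma^2$. By \eqref{model.fields},
\[ \frac{\cL f_\tau}{f_\tau}=-\frac12\Theta''-\frac{\tau^2x}{\Gamma}\Theta'-\frac{2\tau^2}{\Gamma^2}\Theta-\Lambda-\frac{c^2Q^2}{\Gamma^2}. \]
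In terms of $P=\Gamma\Theta$ and the operator $DP=-\frac12\Gamma P''+\tau^2(xP'-P)$, the right side equals $\Gamma^{-2}(DP-\Lambda\Gamma^2-c^2Q^2)$. So $\cL f_\tau=0$ is equivalent to
\begin{equation}\label{linear.ode}
DP=\Lambda\Gamma^2+c^2Q^2.
\end{equation}
This is a linear equation without singular points, and \eqref{poles} prescribes $P(b)=0$ and $P'(b)=-2bc$. The polynomial
\[ P_0=c(b^2-x^2)-\tfrac13\Lambda\tau^2(b^2-x^2)^2 \]
has these initial values, so it suffices to check that $P_0$ solves \eqref{linear.ode}. We compute
\[ D(b^2-x^2)=1-\tau^2b^2,\qquad D\left((b^2-x^2)^2\right)=2b^2-\tau^2b^4-6x^2-3\tau^2x^4. \]
With $T=\tau^2b^2$, so that $1+T=bc$, this gives
\begin{align*}
DP_0-\Lambda\Gamma^2-c^2Q^2&=c(1-T)+\tfrac13\Lambda(T-3)(T+1)-c^2Q^2\\
&=c(\alpha-\beta T)=0.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{extreme}
Let $\Sigma$ be an extreme Kerr--Newman horizon, regarded as a surface in a spacelike slice invariant under $\eta=\partial_\varphi$. Let $b$ and $Q$ be given by \eqref{invariants}, and let $\tau=-a/(r_0b)$. Then the horizon data of $\Sigma$ are given by \eqref{model.fields} and \eqref{model.metric}, with $|\cQ|=Q$. Moreover, $\Sigma$ is marginally outer trapped with $\lambda=0$, and
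\[ \alpha=\beta b^2\tau^2,\qquad 2J=\beta b^2\tau. \]
In particular, $\Sigma$ attains equality in \eqref{factored}.
\end{lem}

\begin{proof}
It is enough to treat the solution before any duality rotation. We orient the slice so that $\varepsilon=b\sin\theta\,d\theta\wedge d\varphi$. On $\Sigma$ we then have
\[ x=b\cos\theta,\qquad r_0w=r_0-ia\cos\theta,\qquad r_0^2\Gamma=\rho^2,\qquad r_0^2c=\Xi. \]
The metric gives $\Theta=b^2\Delta_\theta\sin^2\theta/\rho^2$. This is \eqref{model.metric}, because $\Delta_\theta=\Xi-\frac\Lambda3a^2\sin^2\theta$.

The Killing field $\xi=\partial_v+(a/b)\partial_\varphi$ satisfies
\[ \sigma_1(\xi)=\frac{r_0^2+a^2\cos^2\theta}{r_0^2+a^2},\qquad
\sigma_2(\xi)=-\frac{a(r^2-r_0^2)}{r_0^2+a^2}. \]
At $r=r_0$ it is therefore null, with $\xi^\flat=\sigma_1(\xi)\,dr$. We choose $n$ so that $\xi=N(e_0+n)$ on $\Sigma$, with $N$ positive and invariant. Since $\xi$ is Killing, the symmetric tensor $\Pi=N^{-1}\nabla\xi|_{T\Sigma}$ vanishes.

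The Killing fields $\xi$ and $\eta$ commute, so $d\langle\xi,\eta\rangle=-2(\nabla_\eta\xi)^\flat$. Because $r_0$ is a multiple zero of $\Delta_r$, only the term of the metric containing $\sigma_2^2$ contributes to $d\langle\xi,\eta\rangle$ at $r=r_0$. Using $\sigma_2(\eta)=-b$ there, we find
\[ -2(\nabla_\eta\xi)^\flat=\frac{2ar_0\Theta}{b(r_0^2+a^2)}\,dr=\frac{2ar_0\Theta}{b\rho^2}\,\xi^\flat. \]
Now $\langle\nabla_\eta\xi,n\rangle=N\omega$ and $\xi^\flat(n)=N$. Hence $\omega=-ar_0\Theta/(b\rho^2)=\tau\Theta/\Gamma$.

For the Maxwell field, at $r=r_0$ we have
\[ F(\cdot,\xi)=-d\left(\frac{qr}{\rho^2}\sigma_1(\xi)\right)=\frac{q(r_0^2-a^2\cos^2\theta)}{\rho^4}\,\xi^\flat,
\qquad F|_{T\Sigma}=\frac{2qr_0a\cos\theta}{\rho^4}\,\varepsilon. \]
Evaluating the first equation on $T\Sigma$ gives $E^T+n\times B=0$, and so $\cR=0$. Evaluating it on $n$ and using the second equation gives
\[ E_n+iB_n=\frac{q}{(r_0-ia\cos\theta)^2}=\frac{cQ}{w^2}. \]
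This proves \eqref{model.fields} with $\cQ=Q$.

The relation $\alpha=\beta b^2\tau^2$ follows from \eqref{relations}, so $\cL f_\tau=0$ by Lemma \ref{ode}. The invariant one-form $X$ can be written as $\omega\,d\varphi+d\zeta$ with $\zeta$ an invariant function, and \eqref{operator} gives $L(e^\zeta f_\tau)=e^\zeta\cL f_\tau=0$. Thus $\lambda=0$. Finally, the right side of \eqref{identity.equation} vanishes, so $2J\tau=\beta b^2\tau^2$. This gives the value of $J$ if $\tau\ne0$. If $\tau=0$, then $J=0$ by \eqref{charges} and \eqref{model.fields}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
Since $\lambda\ge0$ and $\cR\ge0$, Lemma \ref{stability} shows that the quadratic form $\cS$ is nonnegative. By Proposition \ref{identity},
\[ \alpha-4J\tau+\beta b^2\tau^2\ge0\qquad\text{for all }\tau\in\rr. \]
Taking $\tau=0$ gives $\alpha\ge0$. Hence $\Lambda b\le1$ and $\beta>0$. Taking
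\begin{equation}\label{best.tau}
\tau=\frac{2J}{\beta b^2}
\end{equation}
then gives \eqref{factored}, which is \eqref{main.inequality}.

The quantities $A$, $J$, and $Q$ depend only on the horizon data, so by Lemma \ref{extreme} equality holds whenever these data are those of an extreme horizon. Suppose conversely that $4J^2=b^2\alpha\beta$, and define $\tau$ by \eqref{best.tau}. Then $\alpha=\beta b^2\tau^2$, and the left side of \eqref{identity.equation} is zero. Therefore \eqref{model.fields} holds and $\cS(f_\tau)=0$. Lemma \ref{stability} now gives $\lambda=0$ and $\cR=0$. A nonnegative form is minimized at any of its null vectors, so $\cL f_\tau=0$, and Lemma \ref{ode} gives \eqref{model.metric}.

Apply Lemma \ref{parameters} to the triple $(b,-J,Q)$. It yields a Kerr--Newman solution in which $r_0$ is a multiple zero of $\Delta_r$ and $-a/(r_0b)=\tau$. After a duality rotation, its horizon has complex charge $\cQ$. By Lemma \ref{extreme}, this horizon and $\Sigma$ have the same functions $\Theta$, $\omega$, and $Z$. The coordinates $(x,\varphi)$ therefore identify their horizon data.
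\end{proof}

\begin{proof}[Proof of Theorem \ref{eigenvalue.thm}]
Set $\Lambda_*=\Lambda+\lambda$, and use a star to indicate that $\Lambda$ has been replaced by $\Lambda_*$. Lemma \ref{stability} shows that $\cS_*$ is nonnegative. Proposition \ref{identity} holds for any value of the constant $\Lambda$, so as above $\alpha_*\ge0$ and $4J^2\le b^2\alpha_*\beta_*$. Put $z=2b+Q^2-\Lambda_*b^2$. Then
\[ b\alpha_*=z-(b+2Q^2),\qquad 3b\beta_*=z+(b+2Q^2). \]
The two inequalities thus amount to $z\ge\sqrt{(b+2Q^2)^2+12J^2}$, which is \eqref{eigenvalue.inequality}.

For sharpness, let $\Lambda$, $b$, $J$, and $Q$ be given, and now let $\Lambda_*$ denote the right side of \eqref{eigenvalue.inequality}. Then $\alpha_*\ge0$ and $4J^2=b^2\alpha_*\beta_*$. By Lemmas \ref{parameters} and \ref{extreme}, there is an extreme horizon $\Sigma$ with cosmological constant $\Lambda_*$ and with these values of $b$, $J$, and $Q$. Using its horizon data and $X=\omega\,d\varphi$, define near $\{0\}\times\Sigma$ in $\rr\times\Sigma$
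\begin{gather*}
g=dt^2+(1+Ut^2)\gamma,\qquad 2U=K-\Lambda-|X|^2-E_n^2-B_n^2,\\
k=dt\otimes X+X\otimes dt,\qquad E=E_n\partial_t,\qquad B=B_n\partial_t.
\end{gather*}
Here $\tr k=0$, and at $t=0$ we have $R=2K-4U$ and $\Div k=0$. So $\mu$, $p$, $\Pi$, and $\cR$, computed with the cosmological constant $\Lambda$, vanish on $\{t=0\}$. On this surface $Lf_\tau=\cL f_\tau=(\Lambda_*-\Lambda)f_\tau$, since $\cL_*f_\tau=0$. Hence $\lambda+\Lambda=\Lambda_*$.
\end{proof}

\section{The stability inequality: Proof of Lemma \ref{stability}}\label{stability.section}

The argument is the symmetrization of $L$ introduced by G.~Galloway and R.~Schoen \cite{GS}, with the rotational term retained as in \cite{JRD,BK}.

Let $u>0$ satisfy $Lu=\lambda u$, and set $Y=X-d\log u$. Dividing \eqref{operator} by $u$ gives
\[ \lambda=W+\Div Y-|Y|^2. \]
Multiply by $f^2$, where $f$ is a smooth invariant function, and integrate by parts:
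\begin{equation}\label{symmetrized}
\int_\Sigma\lambda f^2=\int_\Sigma\left(|df|^2+Wf^2-|df+fY|^2\right).
\end{equation}
Since $df(\eta)=0$, away from the poles we have
\[ |df+fY|^2\ge\frac{f^2\,Y(\eta)^2}{\Theta}=\frac{f^2}{\Theta}\left(\omega-\partial_\varphi\log u\right)^2. \]
On each orbit, $f$, $\Theta$, and $\omega$ are constant and $\partial_\varphi\log u$ has mean zero. Therefore
\[ \int_\Sigma|df+fY|^2\ge\int_\Sigma\frac{\omega^2f^2}{\Theta}. \]
Inserting this and \eqref{potential} into \eqref{symmetrized}, and using $|df|^2=\Theta(f')^2$ and $E_n^2+B_n^2=|Z'|^2$, we conclude that
\[ \int_\Sigma(\lambda+\cR)f^2\le2\pi\int_{-b}^b\left[\Theta(f')^2+\left(K-\Lambda-\frac{\omega^2}{\Theta}-|Z'|^2\right)f^2\right]dx=2\pi\,\cS(f). \]
This proves the lemma.\qed

\end{document}
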